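\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\PQ}{\overline{\mathrm{pQLS}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\lon}{w_\circ}
\newcommand{\hR}{\mathfrak{h}^*_{\mathbb{R}}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
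\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}
\setlength{\parskip}{4pt}

\title[Products of Macdonald Polynomials via a Path Model]{A Littlewood-Richardson Rule for Macdonald Polynomials via Dominant Pseudo-quantum LS Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Littlewood-Richardson rule for the Macdonald polynomials of any reduced root system in terms of the pseudo-quantum Lakshmibai-Seshadri (LS) paths of Lenart, Naito, Nomoto and Sagaki. The sum has one term for each path that stays in the dominant chamber, and this term is a product of local factors. There is a companion rule for a symmetric polynomial times a nonsymmetric one. Placing the starting point at infinity gives a compressed form of the monomial expansions of those authors. On an explicit cone the terms form a probability distribution, so the structure constants are nonnegative there. As a consequence, we prove the product formula conjectured by R\"osler and Voit for Heckman-Opdam hypergeometric functions on a full-dimensional cone of arguments.
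\end{abstract}

\maketitle

\section{Introduction}

The symmetric Macdonald polynomials $P_\lambda(q,t)$ and the nonsymmetric ones $E_\mu(q,t)$ deform the irreducible characters and the Demazure characters of a simple Lie algebra~\cite{M}. For characters, Littelmann's model~\cite{Li} solves two problems at once. The weights of the Lakshmibai-Seshadri (LS) paths of shape $\lambda$ give the character of highest weight $\lambda$. Those paths that remain in the dominant chamber when started at $\nu$ give its product with the character of highest weight $\nu$.

For Macdonald polynomials, the first problem was solved in all types by Ram and Yip~\cite{RY}, using alcove walks. Lenart, Naito, Nomoto and Sagaki~\cite{LNNS} introduced pseudo-quantum LS paths and rewrote that solution in terms of them. Their formula is a sum over paths decorated with chains in the double Bruhat graph, and these decorated paths are in bijection with the alcove walks. Compressions of the Ram-Yip formula, in which many walks are merged into one term, have been worked out in type $A$~\cite{Le,GR} and for Koornwinder polynomials~\cite{CGR}.

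The second problem was solved for Hall-Littlewood polynomials ($q=0$) by means of buildings and folded galleries~\cite{KM,Pa,Sc}. For general $q$, the closest work to ours is Yip's rule~\cite{Y}, which Yamaguchi~\cite{Ya} extended to Koornwinder polynomials. It is a sum over alcove walks in the dominant chamber in which every fold carries one of two colors. In the introduction of~\cite{LNNS}, it is proposed that pseudo-quantum LS paths should give a simpler rule.

We give such a rule in Theorem~\ref{thm:main}. It has the shape of Littelmann's rule: the product $P_\nu P_\lambda$ has one term for each undecorated pseudo-quantum LS path $\eta$ of shape $\lambda$ such that $\nu+\eta$ stays dominant. The coefficient is a product of local factors, each depending only on a time, a point, and the directions of the path before and after it. These factors involve no choice of reduced expression (Proposition~\ref{pro:indep}). The theorem also expands $P_\nu E_\mu$, and it allows different parameters for long and short roots. Its case $\nu=\infty$ is the main theorem of~\cite{LNNS}, with all the decorations of each path summed into a single product (Remark~\ref{rem:compare}).

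The rule gives control of signs. In type $A$, nonnegativity of the structure constants of Jack polynomials would follow from a conjecture of Stanley~\cite{St}; see~\cite{Mi} for recent work. In Theorem~\ref{thm:pos} we prove, in every type and for all $0<q<1$ and $t=q^k$ with $k>0$, that $P_\nu P_\lambda$ has nonnegative coefficients as soon as $\nu+k\rho+w(\lambda+k\rho)$ is dominant for every $w$ in the Weyl group. In the interior of this region we also determine which coefficients are nonzero. For fixed $k$ the region does not depend on $q$, so we can let $q\to1$. In this way Theorem~\ref{thm:HO} proves the product formulas conjectured for Heckman-Opdam hypergeometric functions~\cite{RV} and for generalized Bessel functions (see~\cite{R}), for all dominant $x,y$ such that every $x+wy$ is dominant. We know of no earlier positivity result of this kind for arbitrary root systems and multiplicities.

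Like~\cite{RY,Y}, we start from Cherednik's intertwiners~\cite{C}. Our one-step identity, Lemma~\ref{lem:step}\,(1), amounts to adding together Yip's two colors of fold, in a normalization where the weights of a step sum to $1$. We apply it along the lexicographic gallery of~\cite{LP,LNNS}. The further ingredient is that the position of the alcove around the path can be forgotten between two bending times. At $q=0$, formulas that factor over the vertices of a path are due to Gaussent and Littelmann~\cite{GL}. Passing from positive expansions of polynomials to positive measures is the method of~\cite{RV}. McSwiggen and Sahi~\cite{MS} recently used a degeneration of Macdonald polynomials to obtain a positive Laplace representation of the Opdam-Cherednik kernel.

Outside the region above, single terms of our rule can be negative (Example~\ref{ex:A2}), and we do not settle the positivity conjectures there. We do not treat products of two nonsymmetric polynomials.

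\section{Products of Macdonald polynomials in terms of pseudo-quantum LS paths}

\subsection{Dominant pseudo-quantum LS paths}

Let $\Delta=\Delta^+\sqcup\Delta^-\subset\hR$ be the root system of a simple Lie algebra, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, $i\in I$. We write $Q\subset P$ for the root and weight lattices, $C$ for the closed dominant chamber, $P^+=P\cap C$, and $\rho=\sum_i\varpi_i$. The Weyl group $W$ has simple reflections $s_i$ and longest element $\lon$. For $\xi\in P$, let $\xi^*$ be the dominant weight in $W(-\xi)$.

Let $q$ and $t_\alpha$, $\alpha\in\Delta$, be indeterminates with $t_{w\alpha}=t_\alpha$, and let $\BK=\mathbb{Q}(q,t_\alpha^{1/2})$. As in~\cite{M}, we use the notation $t_\alpha=q^{k_\alpha}$, and set
\[
\rho_k=\frac12\sum_{\alpha\in\Delta^+}k_\alpha\alpha=\sum_{i\in I}k_{\alpha_i}\varpi_i,\qquad
\rho_k^\vee=\frac12\sum_{\alpha\in\Delta^+}k_\alpha\alpha^\vee,\qquad
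t_u=\prod_{\alpha\in\Delta^+\cap u\Delta^-}t_\alpha\quad(u\in W).
\]
For $W'\subset W$, put $W'(t)=\sum_{u\in W'}t_u$. The setting of~\cite{LNNS} is the case in which all $t_\alpha$ equal $t$.

Fix $\lambda\in P^+$. Let $S=\{i\in I\mid\pair{\lambda}{\alpha_i^\vee}=0\}$, with root subsystem $\Delta_S$ and Weyl group $W_S$. For $v\in W\lambda$, let $\hat v$ be the longest element of $W$ with $\hat v\lambda=v$. Within its coset it is characterized by $\hat v\alpha_i\in\Delta^-$ for all $i\in S$. For $\sigma\in[0,1]$, set
\[
\Delta[\sigma]=\{\beta\in\Delta\mid\sigma\pair{\lambda}{\beta^\vee}\in\BZ\},\qquad
W[\sigma]=\langle s_\beta\mid\beta\in\Delta[\sigma]\rangle\supset W_S.
\]
Let $\sigma_1<\dots<\sigma_{s-1}$ be the numbers $\sigma\in(0,1)$ with $\Delta[\sigma]\ne\Delta_S$, and let $\sigma_0=0$, $\sigma_s=1$.

\begin{defi}
A \emph{pseudo-quantum LS path} of shape $\lambda$ is a continuous map $\eta:[0,1]\to\hR$ with $\eta(0)=0$ which has a constant velocity $v_r\in W\lambda$ on each interval $(\sigma_{r-1},\sigma_r)$, and satisfies
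\[
v_{r+1}\in\hat v_rW[\sigma_r]\lambda\qquad(1\le r<s).
\]
We write $\eta=(v_1,\dots,v_s)$ and $\wt(\eta)=\eta(1)$, and denote the set of these paths by $\PQ(\lambda)$. For $\nu\in P^+$, we call $\eta$ \emph{$\nu$-dominant} if $\nu+\eta(\sigma)\in C$ for all $\sigma$. The $\nu$-dominant paths form the subset $\PQ_\nu(\lambda)$.
\end{defi}

The set $\PQ(\lambda)$ is that of \cite[Definition~2.1.4]{LNNS}, with paths viewed as piecewise-linear maps. Indeed, the connected components of the graph $\mathrm{DBG}_{\sigma\lambda}$ used there are the cosets $wW[\sigma]$. The group $W[\sigma]$ fixes $\sigma\lambda$ modulo $Q$, and $\eta(\sigma_r)-\sigma_rv_r=\sum_{j<r}\sigma_j(v_j-v_{j+1})$. Hence
\begin{equation}\label{eq:position}
\eta(\sigma_r)\in\sigma_rv_r+Q\quad(1\le r\le s),\qquad\eta(\sigma)\in\sigma\,\conv(W\lambda)\quad(0\le\sigma\le1).
\end{equation}

\subsection{Local factors}\label{ss:local}

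For $\gamma\in\Delta$ and $x\in\hR$ with $\pair{x}{\gamma^\vee}\in\BZ$, set
\[
c_x(\gamma)=\frac{1-t_\gamma q^{\pair{x+\rho_k}{\gamma^\vee}}}{1-q^{\pair{x+\rho_k}{\gamma^\vee}}}\in\BK.
\]
We also allow the symbol $x=\infty$, with $\infty+y=\infty$ for $y\in\hR$. We put $c_\infty(\gamma)=1$ for $\gamma\in\Delta^+$ and $c_\infty(\gamma)=t_\gamma$ for $\gamma\in\Delta^-$. In all cases
\begin{equation}\label{eq:csum}
c_x(\gamma)+c_x(-\gamma)=1+t_\gamma.
\end{equation}
For $x\neq\infty$, we have $c_x(\gamma)=0$ if and only if $-\gamma$ is simple and $\pair{x}{\gamma^\vee}=0$.

Fix $\mu\in W\lambda$. As in \cite[\S2.2]{LNNS}, choose a reduced expression $\lon=s_{i_1}\cdots s_{i_N}$ such that
\[
\hat\mu=s_{i_{K+1}}\cdots s_{i_N},\qquad\hat\lambda=s_{i_{M+1}}\cdots s_{i_N}
\]
for some $K\le M$, and put $\beta_j=s_{i_N}\cdots s_{i_{j+1}}\alpha_{i_j}$. Then $\{\beta_1,\dots,\beta_M\}=\Delta^+\setminus\Delta_S$. The same expression serves for $\mu=\lambda$, with $K=M$.

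\begin{defi}\label{def:local}
Let $0\le\sigma<1$, $0\le m\le M$, $w\in W$, $v\in W\lambda$, and let $x\in\sigma w\lambda+P$ or $x=\infty$. Let $\beta'_1,\dots,\beta'_l$ be the subsequence of $\beta_{m+1},\dots,\beta_M$ formed by the roots in $\Delta[\sigma]$. We define
\[
\Theta^m_{\sigma,x}(w,v)=\sum_{(w_0,\dots,w_l)}\ \prod_{j:\,w_j=w_{j-1}}p_j\prod_{j:\,w_j\ne w_{j-1}}(1-p_j),
\qquad p_j=\frac{c_x(w_{j-1}\beta'_j)}{c_{(1-\sigma)\lambda}(\beta'_j)}.
\]
The sum is over the sequences with $w_0=w$, $w_j\in\{w_{j-1},\,w_{j-1}s_{\beta'_j}\}$ for $1\le j\le l$, and $w_l\lambda=v$.
\end{defi}

If $x\ne\infty$, then $x\in\sigma w_j\lambda+P$ for every $j$, so each $p_j$ is defined. The sum has at most $2^M$ terms, whatever the size of $\lambda$. It is clear that
\begin{equation}\label{eq:stoch}
\sum_{v\in wW[\sigma]\lambda}\Theta^m_{\sigma,x}(w,v)=1.
\end{equation}
The weight of a fold is again a product. With $\beta=\beta'_j$, $a=q^{\pair{(1-\sigma)\lambda+\rho_k}{\beta^\vee}}$ and $b=q^{\pair{x+\rho_k}{w_{j-1}\beta^\vee}}$, we have
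\[
1-p_j=\frac{(1-t_\beta)(a-b)}{(1-t_\beta a)(1-b)}\qquad(x\ne\infty).
\]

For $\nu\in P^+\cup\{\infty\}$, $v\in W\lambda$ and $\eta=(v_1,\dots,v_s)\in\PQ(\lambda)$, we define
\[
\cI_\nu(v)=\frac{W_S(t)}{W(t)}\prod_{\substack{\gamma\in\Delta\\ \pair{v}{\gamma^\vee}>0}}c_\nu(\gamma),\qquad
\cB_\nu(\eta)=\prod_{r=1}^{s-1}\Theta^0_{\sigma_r,\,\nu+\eta(\sigma_r)}(\hat v_r,v_{r+1}).
\]
The second product makes sense by \eqref{eq:position}.

\subsection{Description of $P_\nu P_\lambda$ and $P_\nu E_\mu$ in terms of $\PQ(\lambda)$}

Let $E_\xi$, $\xi\in P$, and $P_\nu$, $\nu\in P^+$, be the monic Macdonald polynomials in $V=\BK[P]$, in the conventions of~\cite{RY,Y,LNNS}. Let $\ev:V\to\BK$ be the homomorphism $e^\kappa\mapsto q^{-\pair{\kappa}{\rho_k^\vee}}$. We use the normalized polynomials
\[
\cE_\xi=E_\xi/\ev(E_\xi),\qquad\cP_\nu=P_\nu/\ev(P_\nu).
\]
For $\xi\in P$, let $u_\xi$ be the shortest element of $W$ with $u_\xi\xi=-\xi^*$. For $\gamma\in\Delta^+$, let $n_\gamma(\xi)=\pair{\xi^*}{\gamma^\vee}$ if $u_\xi^{-1}\gamma\in\Delta^+$, and $n_\gamma(\xi)=\pair{\xi^*}{\gamma^\vee}-1$ otherwise. Writing $b_{n,\gamma}=q^{n+\pair{\rho_k}{\gamma^\vee}}$, we set
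\[
\omega_\xi=\prod_{\gamma\in\Delta^+}\prod_{n=1}^{n_\gamma(\xi)}\frac{1-t_\gamma b_{n,\gamma}}{t_\gamma-b_{n,\gamma}},\qquad d_\nu=\sum_{\xi\in W\nu}\omega_\xi.
\]
One returns to the monic polynomials by the evaluation formulas \cite[\S\S5.2, 5.3]{M}:
\begin{equation}\label{eq:eval}
\begin{aligned}
\ev(E_\xi)&=q^{-\pair{\xi^*}{\rho_k^\vee}}\prod_{\gamma\in\Delta^+}\prod_{n=1}^{n_\gamma(\xi)}\frac{1-t_\gamma b_{n,\gamma}}{1-b_{n,\gamma}},\\
\ev(P_\nu)&=q^{-\pair{\nu}{\rho_k^\vee}}\prod_{\gamma\in\Delta^+}\prod_{n=0}^{\pair{\nu}{\gamma^\vee}-1}\frac{1-t_\gamma b_{n,\gamma}}{1-b_{n,\gamma}}.
\end{aligned}
\end{equation}

Our main result is as follows. Its proof occupies \S\ref{sec:proof}.

\begin{theo}\label{thm:main}
Let $\lambda,\nu\in P^+$ and $\mu\in W\lambda$. In each sum, $v_1$ denotes the initial velocity of $\eta$.
\begin{enumerate}
\item We have
\[
\cP_\nu\,\cP_\lambda=\sum_{\eta\in\PQ_\nu(\lambda)}\cI_\nu(v_1)\,\cB_\nu(\eta)\,\cP_{\nu+\wt(\eta)}.
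\]
The coefficients $\cI_\nu(v_1)\cB_\nu(\eta)$ add up to $1$, and they vanish on the paths that are not $\nu$-dominant.
\item For $\xi\in P$, the coefficient of $\cE_\xi$ in $\cP_\nu\,\cE_\mu$ is
\[
\frac{\omega_\xi}{d_\nu}\sum_{\substack{\eta\in\PQ_{\xi^*}(\lambda)\\ \xi^*+\wt(\eta)=\nu^*}}\Theta^K_{0,\xi^*}(u_\xi\hat\mu,v_1)\,\cB_{\xi^*}(\eta).
\]
\item We have
\begin{align*}
\cE_\mu&=\sum_{\eta\in\PQ(\lambda)}\Theta^K_{0,\infty}(\hat\mu,v_1)\,\cB_\infty(\eta)\,q^{\pair{\wt(\eta)}{\rho_k^\vee}}e^{\wt(\eta)},\\
\cP_\lambda&=\sum_{\eta\in\PQ(\lambda)}\cI_\infty(v_1)\,\cB_\infty(\eta)\,q^{\pair{\wt(\eta)}{\rho_k^\vee}}e^{\wt(\eta)}.
\end{align*}
\end{enumerate}
\end{theo}

\begin{rem}
In the pseudo-crystal of \cite[\S4]{LNNS}, the number $-\varepsilon_\alpha(\eta)$ is the least integer value of $\pair{\eta(\sigma)}{\alpha^\vee}$. So every $\nu$-dominant path satisfies the highest weight condition $\varepsilon_\alpha(\eta)\le\pair{\nu}{\alpha^\vee}$ for all $\alpha\in\Delta^+$. By the vanishing statement in (1), the sum there can equally be taken over all paths satisfying this condition. Our proof does not use the root operators.
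\end{rem}

Fix real numbers $k_\alpha>0$. As $q\to1$, the polynomial $\cP_\lambda$ tends to the Jack (or Heckman-Opdam) polynomial $\mathcal{J}_\lambda$, normalized so that its coefficients add up to $1$ \cite[\S11]{M2}. Only points $x\in C$ occur in Theorem~\ref{thm:main}\,(1), and for them $\pair{x+\rho_k}{\gamma^\vee}\ne0$. We may therefore take the limit term by term.

\begin{cor}\label{cor:jack}
The expansion in Theorem~\ref{thm:main}\,{\rm(1)} holds for the polynomials $\mathcal{J}_\lambda$, with every $c_x(\gamma)$ replaced by $1+k_\gamma/\pair{x+\rho_k}{\gamma^\vee}$.
\end{cor}

\begin{ex}\label{ex:A2}
Take type $A_2$, with $\lambda=\theta=\alpha_1+\alpha_2$ and $\nu=\varpi_1$. Here $s=2$, $\sigma_1=\frac12$, and $\PQ(\lambda)$ consists of the twelve paths $(v,\pm v)$, $v\in\Delta$. Put $c(z)=(1-tz)/(1-z)$. Then $\cB_\nu(v,v)=c_{\nu+v/2}(v)/c(qt^2)$ and $\cB_\nu(v,-v)=1-\cB_\nu(v,v)$. Five paths are $\nu$-dominant:
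\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
$\eta$ & $\nu+\wt(\eta)$ & $(1+t+t^2)\,\cI_\nu(v_1)\,\cB_\nu(\eta)$\\ \hline
$(\theta,\theta)$ & $2\varpi_1+\varpi_2$ & $c(qt)\,c(q^2t^2)$\\ \hline
$(\alpha_2,\alpha_2)$ & $2\varpi_2$ & $c(q^{-1}t^{-1})\,c(qt)$\\ \hline
$(\theta,-\theta)$ & $\varpi_1$ & $c(qt)\,\bigl(c(qt^2)-c(q^2t^2)\bigr)$\\ \hline
$(\alpha_2,-\alpha_2)$ & $\varpi_1$ & $c(q^{-1}t^{-1})\,\bigl(c(qt^2)-c(qt)\bigr)$\\ \hline
$(-\alpha_1,\alpha_1)$ & $\varpi_1$ & $c(q^{-1}t^{-1})\,c(q^{-1}t^{-2})$\\ \hline
\end{tabular}
\end{center}
The last three entries add up to $c(q^{-1}t^{-1})\,c(q^{-2}t^{-2})$. The result agrees with Macdonald's Pieri rule, which is what the theorem gives when $\lambda$ and $\nu$ are exchanged. The fourth entry is negative for $0<q,t<1$.
\end{ex}

\begin{ex}
Take type $A_{n-1}$ and $\lambda=m\varpi_1$ with $m\ge1$. Then $s=m$, and every sequence $(v_1,\dots,v_m)$ is allowed. The formula for $\cP_\lambda$ in Theorem~\ref{thm:main}\,(3) is a sum over $n^m$ paths, whereas those of~\cite{RY,LNNS} have $n\,2^{(m-1)(n-1)}$ terms.
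\end{ex}

\section{The intertwiner recursion in terms of $\PQ(\lambda)$}\label{sec:proof}

\subsection{The intertwiner recursion}

Let $G=P\rtimes W$ be the extended affine Weyl group. We write $g=(\kappa,u)$ for the map $x\mapsto\kappa+ux$. Alcoves are the components of the complement of the hyperplanes $\pair{x}{\alpha^\vee}=n$, where $\alpha\in\Delta$ and $n\in\BZ$. Let $A_\circ$ be the alcove on which $0<\pair{x}{\alpha^\vee}<1$ for all $\alpha\in\Delta^+$, and let $\Omega\subset G$ be its stabilizer. The reflections in its walls are $s_i$, $i\in I_\aff=I\sqcup\{0\}$. We put $t_i=t_{\alpha_i}$ for $i\in I$, and $t_0=t_\varphi$, where $\varphi$ is the highest short root.

Let $G^+=\{g\in G\mid gA_\circ\subset C\}$. The map $g\mapsto g^{-1}(0)$ is a bijection $G^+\to P$, with inverse $\xi\mapsto g_\xi=(\xi^*,u_\xi)$. The element $g_\xi^{-1}$ is the one denoted by $m_\xi$ in~\cite{Y,LNNS}.

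For $g\in G$ and $i\in I_\aff$, let $\gamma(g,i)$ be the root perpendicular to the common wall of $gA_\circ$ and $gs_iA_\circ$ which points into $gs_iA_\circ$. Note that $t_{\gamma(g,i)}=t_i$. Put $c(g,i)=c_x(\gamma(g,i))$, where $x$ is any point of that wall. For $g\in G^+$, we have
\begin{equation}\label{eq:wall}
c(g,i)=0\iff gs_i\notin G^+.
\end{equation}

We quote the following standard facts from~\cite{C} and \cite[Chapters 3--5]{M}, in the form used in \cite[\S\S2, 3]{RY} and \cite[\S\S2, 3]{Y}. The operators are denoted there by $T_i^\vee$ and $\pi^\vee$. In (c), the operator $D_i+c(h,i)$ is $t_i^{1/2}$ times the intertwiner $\tau_i^\vee$ acting on $E_\xi$.

\begin{pro}\label{pro:facts}
The extended affine Hecke algebra of $G$ acts on $V$ by $V^W$-linear operators $T_i$, $i\in I_\aff$, and $\pi\in\Omega$. The operators $D_i=t_i^{1/2}T_i-t_i$ satisfy $D_i^2=-(1+t_i)D_i$, and the following hold.
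\begin{enumerate}
\item[(a)] For $i\in I$, we have $D_i=\dfrac{1-t_ie^{\alpha_i}}{1-e^{\alpha_i}}(s_i-1)$.
\item[(b)] For $g=(\kappa,u)$, put $X^g=e^\kappa T_u$. Then $X^{g\pi}=X^g\pi$, and $X^{gs_i}=X^gT_i^{\mp1}$ if $\gamma(g,i)\in\Delta^\pm$.
\item[(c)] Let $h\in G^+$ and $\xi=h^{-1}(0)$. Then $\pi E_\xi\in\BK^\times E_{\pi(\xi)}$. If $\gamma(h,i)\in\Delta^+$, then $(D_i+c(h,i))E_\xi\in\BK^\times E_{s_i(\xi)}$. If $hs_i\notin G^+$, then $D_iE_\xi=0$.
\item[(d)] The symmetrizer $\mathbf{e}=W(t)^{-1}\sum_{u\in W}t_u^{1/2}T_u$ maps $E_\xi$ into $\BK P_\nu$ for $\nu\in P^+$ and $\xi\in W\nu$.
\end{enumerate}
\end{pro}

We treat two cases at the same time. In the \emph{dominant case} we put $\cG=G^+$ and $\bar x=x$ for $x\in\hR$. In the \emph{free case} we put $\cG=G$ and $\bar x=\infty$. In both, we put $\bar c(g,i)=c_{\bar x}(\gamma(g,i))$, with $x$ on the wall as above. By \eqref{eq:wall}, for $g\in\cG$ we have $\bar c(g,i)=0$ exactly when $gs_i\notin\cG$. A term that involves an undefined object and has coefficient zero is always omitted.

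\begin{defi}
A family $(L_g)_{g\in\cG}$ of linear maps from $V$ to a $\BK$-vector space is \emph{admissible} if
\begin{equation}\label{eq:adm}
L_g\pi=L_{g\pi},\qquad L_gD_i=\bar c(g,i)\,(L_{gs_i}-L_g)\qquad(g\in\cG,\ \pi\in\Omega,\ i\in I_\aff).
\end{equation}
\end{defi}

\begin{lemm}\label{lem:free}
The operators $L_g^\infty=q^{\pair{\kappa}{\rho_k^\vee}}t_u^{-1/2}X^g$, for $g=(\kappa,u)\in G$, form an admissible family in the free case. Moreover, $\ev\circ\pi=\ev$ for $\pi\in\Omega$, and $\ev\circ D_i=0$ for $i\in I_\aff$.
\end{lemm}

\begin{proof}
For $x\in gA_\circ$, we have
\begin{equation}\label{eq:floor}
q^{\pair{\kappa}{\rho_k^\vee}}t_u^{-1/2}=\prod_{\alpha\in\Delta^+}t_\alpha^{\lfloor\pair{x}{\alpha^\vee}\rfloor/2}.
\end{equation}
This scalar is unchanged by $g\mapsto g\pi$. Under $g\mapsto gs_i$ it is multiplied by $t_i^{\pm1/2}$ if $\gamma(g,i)\in\Delta^\pm$. Since $t_i^{1/2}T_i^{-1}=1+D_i$ and $t_i^{-1/2}T_i=1+t_i^{-1}D_i$, fact (b) gives \eqref{eq:adm}.

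For $i\in I$ we have $\ev(e^{\alpha_i})=t_i^{-1}$, so $\ev\circ T_i=t_i^{1/2}\ev$ by (a). Hence $\ev\circ L_g^\infty=\ev$ for all $g$. Composing \eqref{eq:adm} with $\ev$ gives the last assertion.
\end{proof}

\begin{lemm}\label{lem:rec}
The values $\ev(E_\xi)$ and $\ev(P_\nu)$ are nonzero, and $\mathbf{e}\,\cE_\xi=\cP_\nu$ for $\xi\in W\nu$. The polynomials $\cE[h]=\cE_{h^{-1}(0)}$, $h\in G^+$, satisfy
\begin{equation}\label{eq:rec}
\pi\,\cE[h\pi]=\cE[h],\qquad D_i\,\cE[h]=c(h,i)\,(\cE[hs_i]-\cE[h]).
\end{equation}
\end{lemm}

\begin{proof}
A minimal gallery from $A_\circ$ to an alcove in $C$ stays in $C$, and crosses each wall in the direction of a positive root. Starting from $E_0=1$, fact (c) and Lemma~\ref{lem:free} therefore show that $\ev(E_\xi)\ne0$ for all $\xi$. Applying $\ev$ determines the scalars in (c) and (d). This gives the assertions about $P_\nu$ and $\pi$, and the second identity in \eqref{eq:rec} when $\gamma(h,i)\in\Delta^+$.

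Now apply $D_i$ to that identity and use $D_i^2=-(1+t_i)D_i$. We obtain
\[
D_i\,\cE[hs_i]=(1+t_i-c(h,i))\,(\cE[h]-\cE[hs_i]).
\]
By \eqref{eq:csum}, this is the identity for $hs_i$. In the remaining case $hs_i\notin G^+$, both sides vanish.
\end{proof}

For $g\in G^+$, let $\omega(g)=\prod_Hc_x(\gamma)/c_x(-\gamma)$. Here $H$ runs over the hyperplanes separating $A_\circ$ from $gA_\circ$, $\gamma$ is the positive root perpendicular to $H$, and $x\in H$. Then $\omega(g_\xi)=\omega_\xi$, and
\begin{equation}\label{eq:balance}
\omega(g\pi)=\omega(g),\qquad\omega(g)\,c(g,i)=\omega(gs_i)\,c(gs_i,i)\quad\text{if }g,gs_i\in G^+.
\end{equation}
For $f\in V$, let $L_g^+(f)$ be the coefficient of $\cE[g]$ in $f$, divided by $\omega(g)$.

\begin{lemm}\label{lem:dom}
\mbox{}
\begin{enumerate}
\item For every $f_0\in V^W$, the maps $f\mapsto L_g^+(f_0f)$, $g\in G^+$, form an admissible family in the dominant case.
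\item For any admissible family, $L_g(1)$ depends only on $g(0)$. We denote it by $\Lambda(g(0))$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Multiplication by $f_0$ commutes with $D_i$ and $\pi$, so we may take $f_0=1$. The relation for $\pi$ is immediate from \eqref{eq:rec} and \eqref{eq:balance}. By \eqref{eq:rec}, the functional $L_g^+D_i$ takes the value $-c(g,i)/\omega(g)$ on $\cE[g]$. If $gs_i\in G^+$, it takes the value $c(gs_i,i)/\omega(g)=c(g,i)/\omega(gs_i)$ on $\cE[gs_i]$. It vanishes on the other basis elements. This is \eqref{eq:adm}.

(2) Let $g=(\kappa,u)\in\cG$ with $u\ne e$, and take $i\in I$ with $u\alpha_i\in\Delta^-$. Then $\gamma(g,i)=-u\alpha_i$ is positive, so $\bar c(g,i)\ne0$ and $gs_i\in\cG$. Since $D_i1=0$, we get $L_{gs_i}(1)=L_g(1)$. By induction on $\ell(u)$, we conclude that $L_g(1)=L_{(\kappa,e)}(1)$.
\end{proof}

\subsection{A gallery along the segment from $\lambda$ to $0$}

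Keep the notation of \S\ref{ss:local}, and put $z_j=s_{i_N}\cdots s_{i_{j+1}}$. Below, $\epsilon>0$ is sufficiently small. For $0\le\sigma<1$ and $0\le j\le M$, let $A(\sigma,j)$ be the alcove containing $(1-\sigma)\lambda-\epsilon z_j\rho$. For $1\le r\le s$, let $A_r$ be the alcove containing $(1-\sigma)\lambda+\epsilon\rho$ for $\sigma_{r-1}<\sigma<\sigma_r$.

\begin{lemm}\label{lem:gallery}
All these alcoves lie in $C$, and the following hold.
\begin{enumerate}
\item We have $A(0,K)=\lambda-\hat\mu^{-1}A_\circ$ and $A_s=A_\circ$. Also, $A(\sigma_r,0)=A_r$ for $1\le r<s$, and $A(\sigma_r,M)=A_{r+1}$ for $0\le r<s$.
\item If $\beta_j\notin\Delta[\sigma]$, then $A(\sigma,j-1)=A(\sigma,j)$. Otherwise these alcoves are adjacent, their common wall is the hyperplane through $(1-\sigma)\lambda$ perpendicular to $\beta_j$, and $\beta_j$ points into $A(\sigma,j-1)$.
\item For $i\in S$, the hyperplane $\pair{x}{\alpha_i^\vee}=0$ is a wall of $A_r$.
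\end{enumerate}
\end{lemm}

\begin{proof}
An alcove is determined by the integer parts of the numbers $\pair{x}{\beta^\vee}$, $\beta\in\Delta^+$, at any of its points $x$. Write $a_\beta(\sigma)=(1-\sigma)\pair{\lambda}{\beta^\vee}$. For $A_r$ these integer parts are $\lfloor a_\beta(\sigma)\rfloor$, and they do not depend on $\sigma\in(\sigma_{r-1},\sigma_r)$. Since $\Delta^+\cap z_j\Delta^-=\{\beta_{j+1},\dots,\beta_N\}$, for $A(\sigma,j)$ they are
\[
\lceil a_\beta(\sigma)\rceil-1\ \text{ if }\beta\in\{\beta_1,\dots,\beta_j\},\qquad\lfloor a_\beta(\sigma)\rfloor\ \text{ otherwise}.
\]
The function $a_\beta$ is positive and strictly decreasing on $[0,1)$ for $\beta\in\{\beta_1,\dots,\beta_M\}$, and it is zero for the other positive roots. Also $z_K=\hat\mu^{-1}$. These observations give the first assertion, (1) and (2). For (3), the alcove $s_iA_r$ contains $(1-\sigma)\lambda+\epsilon s_i\rho$, so only the stated hyperplane separates it from $A_r$.
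\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix an admissible family $(L_g)$. Let $\iota=-\lon$. This map preserves $A_\circ$, $C$, $\Delta^+$, $\rho_k$ and the parameters $t_\alpha$.

A \emph{frame} is an affine map $\phi(y)=\kappa-wy$ with $\kappa\in P$ and $w\in W$. We call $w$ its \emph{direction}, and note that $\phi\iota=(\kappa,w\lon)\in G$. A \emph{state} is a pair $(\phi,A)$ of a frame and an alcove $A\subset C$; in the dominant case we also require $\phi(A)\subset C$. Given a state, choose $h\in G^+$ with $A=\iota hA_\circ$. Then $g=\phi\iota h$ lies in $\cG$, and we define
\[
U(\phi,A)=L_g(\cE[h]).
\]
The element $h$ is unique up to right multiplication by $\Omega$. So $U$ is well defined, by \eqref{eq:adm} and \eqref{eq:rec}.

\begin{lemm}\label{lem:step}
Let $(\phi,A)$ be a state, and let $w$ be the direction of $\phi$. Let $H$ be a wall of $A$, with reflection $s_H$. Assume that the root $\beta$ perpendicular to $H$ and pointing into $A$ is positive. Let $y\in H$ and $x=\phi(y)$.
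\begin{enumerate}
\item If $A'=s_HA$ lies in $C$, then
\[
U(\phi,A)=p\,U(\phi,A')+(1-p)\,U(\phi s_H,A'),\qquad p=\frac{c_{\bar x}(w\beta)}{c_y(\beta)}.
\]
Here $(\phi s_H,A')$ is a state, and $(\phi,A')$ is a state unless $p=0$.
\item If $s_HA\not\subset C$ and $w\beta\in\Delta^+$, then $(\phi s_H,A)$ is a state, and $U(\phi s_H,A)=U(\phi,A)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take $h$ and $g$ as above, and let $i\in I_\aff$ be such that $s_H\iota h=\iota hs_i$. Then
\[
gs_i=\phi\iota(hs_i)=(\phi s_H)\iota h,\qquad g=(\phi s_H)\iota(hs_i).
\]
The root pointing out of $A$ across $H$ is $-\beta$, and the linear part of $\phi$ is $-w$. Hence $\gamma(g,i)=w\beta$ and $\bar c(g,i)=c_{\bar x}(w\beta)$. Since $gs_i\in\cG$ exactly when this number is nonzero, the claims about states follow.

(1) We have $c(hs_i,i)=c_{\iota y}(\iota\beta)=c_y(\beta)\neq0$. So \eqref{eq:rec} gives $\cE[h]=(1+c_y(\beta)^{-1}D_i)\,\cE[hs_i]$. Applying $L_g$ and using \eqref{eq:adm}, we obtain
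\[
L_g(\cE[h])=p\,L_{gs_i}(\cE[hs_i])+(1-p)\,L_g(\cE[hs_i]),
\]
which is the stated identity.

(2) Now $hs_i\notin G^+$, so $0=L_gD_i\,\cE[h]=c_{\bar x}(w\beta)\,\bigl(U(\phi s_H,A)-U(\phi,A)\bigr)$. The first factor is nonzero because $w\beta$ is positive.
\end{proof}

\begin{pro}\label{pro:master}
For $g=(\kappa,u)\in\cG$, we have
\[
L_g(\cE_\mu)=\sum_{\eta\in\PQ(\lambda)}\Theta^K_{0,\bar\kappa}(u\hat\mu,v_1)\,\cB_{\bar\kappa}(\eta)\,\Lambda(\kappa+\wt(\eta)).
\]
The coefficients $\Theta^K_{0,\bar\kappa}(u\hat\mu,v_1)\cB_{\bar\kappa}(\eta)$ add up to $1$. In the dominant case, they vanish unless $\eta$ is $\kappa$-dominant.
\end{pro}

\begin{proof}
We first pass through a single time $\sigma_r$, where $0\le r<s$. Let $(\phi,A(\sigma_r,m))$ be a state, let $w$ be the direction of $\phi$, and put $y=(1-\sigma_r)\lambda$ and $x=\phi(y)$. Then $x\in\sigma_rw\lambda+P$. For $v\in wW[\sigma_r]\lambda$, let $\phi_v$ be the frame with direction $\hat v$ and $\phi_v(y)=x$. It satisfies
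\begin{equation}\label{eq:segment}
\phi_v((1-\sigma)\lambda)=x+(\sigma-\sigma_r)v.
\end{equation}
We claim that
\begin{equation}\label{eq:onetime}
U(\phi,A(\sigma_r,m))=\sum_{v\in wW[\sigma_r]\lambda}\Theta^m_{\sigma_r,\bar x}(w,v)\,U(\phi_v,A_{r+1}),
\end{equation}
and that the coefficient vanishes whenever $(\phi_v,A_{r+1})$ is not a state.

By Lemma~\ref{lem:gallery}, the walls crossed by the gallery $A(\sigma_r,m),\dots,A(\sigma_r,M)=A_{r+1}$ pass through $y$. They are perpendicular to the roots $\beta'_1,\dots,\beta'_l$ of Definition~\ref{def:local}, in this order. Apply Lemma~\ref{lem:step}\,(1) at each of them, and discard a term as soon as it acquires a factor zero. At the $j$-th wall, the frame is either kept, with weight $p_j$, or composed with the reflection in that wall, with weight $1-p_j$. In the second case it still sends $y$ to $x$, and its direction is multiplied on the right by $s_{\beta'_j}$. So the terms are indexed by the sequences $(w_0,\dots,w_l)$, and have the weights in Definition~\ref{def:local}. Each surviving term ends in a state $(\phi',A_{r+1})$, where $\phi'$ has direction $w_l$ and $\phi'(y)=x$.

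If the direction of $\phi'$ sends some $\alpha_i$, $i\in S$, to a positive root, then Lemmas~\ref{lem:gallery}\,(3) and~\ref{lem:step}\,(2) allow us to replace $\phi'$ by $\phi's_i$. This keeps the value of $U$ and the image of $y$, and it lengthens the direction within $w_lW_S$. After finitely many replacements we reach the state $(\phi_v,A_{r+1})$ with $v=w_l\lambda$. The claim follows.

Next we show that, in the dominant case, $(\phi_v,A_{r+1})$ is a state if and only if the segment \eqref{eq:segment}, $\sigma_r\le\sigma\le\sigma_{r+1}$, lies in $C$. Necessity holds because the segment lies in the closure of $\phi_v(A_{r+1})$. Conversely, suppose that it lies in $C$, and let $x'$ be its midpoint, so that $x'-\epsilon\hat v\rho\in\phi_v(A_{r+1})$. If $\gamma\in\Delta^+$ and $\pair{x'}{\gamma^\vee}=0$, then $\pair{v}{\gamma^\vee}=0$. Thus $\hat v^{-1}\gamma\in\Delta_S$, and this root is negative by the choice of $\hat v$. Hence $\pair{-\hat v\rho}{\gamma^\vee}>0$, and $\phi_v(A_{r+1})\subset C$.

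Finally, define $h\in G$ by $\iota h(y)=\lambda-\hat\mu^{-1}y$ for $y\in\hR$. Then $\iota hA_\circ=A(0,K)$ and $h^{-1}(0)=\mu$. The frame $\phi=g(\iota h)^{-1}$ is $y\mapsto\kappa+u\hat\mu(\lambda-y)$, and $L_g(\cE_\mu)=U(\phi,A(0,K))$. Apply \eqref{eq:onetime} with $r=0$, $m=K$, and then with $m=0$ for $r=1,\dots,s-1$. The successive choices of $v$ form a path $\eta\in\PQ(\lambda)$. By \eqref{eq:segment}, the point $x$ at time $\sigma_r$ is $\kappa+\eta(\sigma_r)$, and the last frame sends $0$ to $\kappa+\wt(\eta)$. Since $A_s=A_\circ$, the last value of $U$ is $\Lambda(\kappa+\wt(\eta))$. This proves the formula. The coefficients add up to $1$ by \eqref{eq:stoch}. In the dominant case, the first segment of $\kappa+\eta$ that leaves $C$ contributes a factor zero.
\end{proof}

\begin{lemm}\label{lem:initial}
Let $\kappa\in P^+$ and $v\in W\lambda$. Then $d_{\kappa^*}\ne0$, and
\[
\sum_{\substack{u\in W,\ u\lambda=v\\ (\kappa,u)\in G^+}}\omega(\kappa,u)=d_{\kappa^*}\,\cI_\kappa(v),\qquad
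\sum_{u\in W,\ u\lambda=v}t_u=W(t)\,\cI_\infty(v).
\]
\end{lemm}

\begin{proof}
Put $Z(u)=\prod_{\alpha\in\Delta^+}c_\kappa(u\alpha)$, so that $Z(e)\ne0$. If $(\kappa,u)\notin G^+$, then there is $i\in I$ with $\pair{\kappa}{\alpha_i^\vee}=0$ and $-\alpha_i\in u\Delta^+$, and so $Z(u)=0$. If $(\kappa,u)\in G^+$, then
\[
\frac{\omega(\kappa,u)}{\omega(\kappa,e)}=\prod_{\gamma\in\Delta^+\cap u\Delta^-}\frac{c_\kappa(-\gamma)}{c_\kappa(\gamma)}=\frac{Z(u)}{Z(e)}.
\]
We use Macdonald's identity \cite[Theorem~2.8]{M1}, applied to the coroots:
\[
\sum_{w\in W}\prod_{\alpha\in\Delta^+}\frac{1-t_\alpha e^{-w\alpha^\vee}}{1-e^{-w\alpha^\vee}}=W(t).
\]
It gives $\sum_uZ(u)=W(t)$. The same identity for $\Delta_S$ gives, for $u\lambda=v$,
\[
\sum_{u'\in W_S}Z(uu')=W_S(t)\prod_{\alpha\in\Delta^+\setminus\Delta_S}c_\kappa(u\alpha)=W(t)\,\cI_\kappa(v).
\]
Now $d_{\kappa^*}$ is the sum of $\omega(g)$ over all $g\in G^+$ with $g(0)=\kappa$. So it equals $\omega(\kappa,e)W(t)/Z(e)\neq0$, and the first formula follows. For the second, take $u$ shortest with $u\lambda=v$. Then both sides equal $t_uW_S(t)$.
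\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\Theta^M_{0,x}(u\hat\lambda,v)$ is $1$ if $u\lambda=v$, and $0$ otherwise.

(3) For the family $L_g^\infty$ we have $\Lambda(\kappa)=q^{\pair{\kappa}{\rho_k^\vee}}e^\kappa$. The formula for $\cE_\mu$ is Proposition~\ref{pro:master} with $g=e$. Also, $\cP_\lambda=\mathbf{e}\,\cE_\lambda=W(t)^{-1}\sum_ut_uL^\infty_{(0,u)}(\cE_\lambda)$. So the formula for $\cP_\lambda$ follows from Proposition~\ref{pro:master} with $\mu=\lambda$ and Lemma~\ref{lem:initial}.

(2) Take the family $L_g(f)=L_g^+(\cP_\nu f)$. By the definition of $\Lambda$, we have $\cP_\nu=\sum_{g\in G^+}\omega(g)\Lambda(g(0))\,\cE[g]$. By \eqref{eq:rec}, the polynomial $\cP_\nu=\mathbf{e}\,\cE_\nu$ lies in the span of the $\cE[g]$ with $g(0)=\nu^*$. So $\Lambda$ vanishes except at $\nu^*$, and applying $\ev$ gives $\Lambda(\nu^*)=1/d_\nu$. The coefficient of $\cE_\xi$ in $\cP_\nu\cE_\mu$ is $\omega_\xi L_{g_\xi}(\cE_\mu)$, and Proposition~\ref{pro:master} evaluates it as stated.

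(1) Take $\mu=\lambda$ in Proposition~\ref{pro:master}, and average over the elements $(\kappa,u)\in G^+$ with weights $\omega(\kappa,u)/d_{\kappa^*}$. By Lemma~\ref{lem:initial}, the numbers $\cI_\kappa(v_1)\cB_\kappa(\eta)$ add up to $1$ and vanish unless $\eta$ is $\kappa$-dominant. For $\kappa,\kappa'\in P^+$, let $\Pi_\lambda(\kappa,\kappa')$ be their sum over the paths with $\kappa+\wt(\eta)=\kappa'$. Let $\sN_{\kappa\lambda}^{\kappa'}$ be the coefficient of $\cP_{\kappa'}$ in $\cP_\kappa\cP_\lambda$. We must show that $\sN_{\kappa\lambda}^{\kappa'}=\Pi_\lambda(\kappa,\kappa')$.

Apply $\mathbf{e}$ to the expansion of $\cP_\nu\cE_\lambda$ in (2). By Lemmas~\ref{lem:rec} and~\ref{lem:initial}, we obtain, for all $\kappa,\lambda,\nu\in P^+$,
\begin{equation}\label{eq:transposed}
\sN_{\nu\lambda}^{\kappa^*}=\frac{d_{\kappa^*}}{d_\nu}\,\Pi_\lambda(\kappa,\nu^*).
\end{equation}
Take $\kappa=0$, and note that $d_0=1$. If $\sN_{\nu\lambda}^0\ne0$, then $\nu^*\in\conv(W\lambda)$ by \eqref{eq:position}, and $\lambda^*\in\conv(W\nu)$ by symmetry. Then $|\nu^*|=|\lambda|$, which forces $\nu^*\in W\lambda$, that is, $\nu^*=\lambda$. Since the numbers $\Pi_\lambda(0,\cdot)$ add up to $1$, it follows that $\sN_{\nu\lambda}^0=\delta_{\lambda,\nu^*}/d_\nu$.

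Now compute the coefficient of $\cP_0$ in $\cP_\kappa\cP_\lambda\cP_\nu$ in two ways. Expanding $\cP_\nu\cP_\lambda$ first gives $\sN_{\nu\lambda}^{\kappa^*}/d_{\kappa^*}$. Expanding $\cP_\kappa\cP_\lambda$ first gives $\sN_{\kappa\lambda}^{\nu^*}/d_\nu$. Comparing with \eqref{eq:transposed}, we find $\sN_{\kappa\lambda}^{\nu^*}=\Pi_\lambda(\kappa,\nu^*)$, as required.
\end{proof}

\subsection{Independence of the choices}

\begin{pro}\label{pro:indep}
For $\nu\in P^+$ and $\eta\in\PQ_\nu(\lambda)$, each factor of $\cB_\nu(\eta)$ is independent of the reduced expression chosen in \S\ref{ss:local}. For $1\le r<s$, the same is true of $\Theta^0_{\sigma_r,\infty}(w,v)$, which moreover depends on $w$ only through $w\lambda$.
\end{pro}

\begin{proof}
We work in the dominant case. Fix $1\le r<s$ and a state $(\phi,A_r)$, with direction $w$. Put $y=(1-\sigma_r)\lambda$ and $x=\phi(y)$, and fix $v\in wW[\sigma_r]\lambda$. Write $A_{r+1}=\iota hA_\circ$, and use $\iota h$ to index the walls of $A_{r+1}$ by $I_\aff$. Let $J_0$ index the walls through $y$, and let $J\subset J_0$ index those in Lemma~\ref{lem:gallery}\,(3). Let $G_0$ be the finite group generated by the $s_j$, $j\in J_0$, and let $\cH$ be its Hecke algebra.

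There are $|G_0|/|W_S|$ alcoves in $C$ whose closure contains $y$, and any two are joined by a gallery of such alcoves. By \eqref{eq:rec}, the module $\cH\,\cE[h]$ therefore has the basis $\cE[h']$, $h'\in hG_0\cap G^+$, and dimension $|G_0|/|W_S|$. Since $D_j\cE[h]=0$ for $j\in J$, it is a quotient of the induced module $\cH/\sum_{j\in J}\cH D_j$. The latter has the same dimension, so the two are isomorphic.

Let $f=\sum\omega(g')\,\cE[g']$, summed over the elements $g'=\phi'\iota h\in G^+$ for which the frame $\phi'$ sends $y$ to $x$ and has a direction sending $\lambda$ to $v$. By \eqref{eq:adm} for the family $L^+$, we have $D_jf=0$ for $j\in J$. Hence there is an $\cH$-linear map $\psi:\cH\,\cE[h]\to V$ with $\psi(\cE[h])=f$. For states $(\phi',\iota h'A_\circ)$ with $h'\in hG_0\cap G^+$, put
\[
U'(\phi',\iota h'A_\circ)=L^+_{\phi'\iota h'}(\psi\,\cE[h']).
\]
The proof of Lemma~\ref{lem:step} applies to $U'$ at the walls through $y$, so \eqref{eq:onetime} holds for $U'$. It reads $U'(\phi,A_r)=\Theta^0_{\sigma_r,x}(w,v)$. The left side involves no reduced expression. By Lemma~\ref{lem:step}\,(2), it is unchanged when $w$ is replaced by the longest element of $wW_S$.

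As shown in the proof of Proposition~\ref{pro:master}, each segment of a dominant path gives a state. This proves the first assertion. The second follows on replacing $x$ by $x+n\rho$ and letting $n\to\infty$ in the $q$-adic topology, with the $t_\alpha$ regarded as constants.
\end{proof}

\begin{rem}\label{rem:compare}
Let all $t_\alpha=t$. By Proposition~\ref{pro:indep}, we may expand each local factor in Theorem~\ref{thm:main}\,(3) starting from the last element $w_l$ of the preceding one. The terms for $\eta$ are then indexed by the pQLS pairs of~\cite{LNNS} that project to $\eta$. They are exactly the terms of \cite[Theorem~2.3.1]{LNNS}, as we now check for $E_\mu$.

By \eqref{eq:eval}, $\ev(E_\mu)$ is $t^{-\pair{\lambda}{\rho^\vee}}$ times the product of the denominators $c_{(1-\sigma)\lambda}(\beta)$ of all $2\pair{\lambda}{\rho^\vee}-K$ steps. After these are cleared, a fold has weight $t^{1/2}\deg_{\sigma\lambda}$ in the notation of~\cite{LNNS}, and any other step has weight $t^{1/2}t^{\mp1/2}$ for $w\beta\in\Delta^\pm$. If $w'$ is the last direction, then by \eqref{eq:floor} the factors $t^{\mp1/2}$ multiply to $t^{-\pair{\wt(\eta)}{\rho^\vee}+(N-\ell(w'))/2}$. The total power of $t$ in front of the product of degrees is thus $t^{(\ell(\hat\mu)-\ell(w'))/2}$, as in~\cite{LNNS}. The computation for $P_\lambda$ is the same, with the walk starting at $uA_\circ$, where $u$ is shortest with $u\lambda=v_1$.
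\end{rem}

\section{Positivity}

In this section $q$ and the $k_\alpha$ are real numbers, with $0<q<1$ and $k_\alpha>0$. A positive coroot involves a simple coroot of its own length, so
\begin{equation}\label{eq:height}
\pair{\rho_k}{\gamma^\vee}\ge k_\gamma\qquad(\gamma\in\Delta^+).
\end{equation}
It follows that, for $x\in C$ and $\gamma\in\Delta^+$,
\begin{equation}\label{eq:cbounds}
c_x(\gamma)>1,\qquad 0\le c_x(-\gamma)<t_\gamma,
\end{equation}
with $c_x(-\gamma)>0$ if $x$ is in the interior of $C$. The numbers $\omega_\xi$, $d_\nu$ and \eqref{eq:eval} are all positive. In particular, no denominator in the expansions of Theorem~\ref{thm:main} vanishes. The signs of the structure constants are the same for the monic and the normalized polynomials.

\subsection{Nonnegativity of the structure constants}

\begin{defi}
A weight $\nu\in P^+$ is \emph{$\lambda$-deep} if $\nu+\rho_k+w(\lambda+\rho_k)\in C$ for all $w\in W$. It is \emph{strictly $\lambda$-deep} if all these points are in the interior of $C$.
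\end{defi}

\begin{theo}\label{thm:pos}
Let $\lambda,\nu\in P^+$.
\begin{enumerate}
\item If $\nu$ is $\lambda$-deep, then every path in $\PQ(\lambda)$ is $\nu$-dominant, and the numbers $\cI_\nu(v_1)\cB_\nu(\eta)$ form a probability distribution on $\PQ(\lambda)$. Hence $P_\nu P_\lambda$ is a nonnegative linear combination of Macdonald polynomials, and likewise for Jack polynomials.
\item If $\nu$ is strictly $\lambda$-deep, then every path has positive probability. In this case $P_{\nu+\kappa}$ occurs in $P_\nu P_\lambda$ if and only if $\kappa$ is a weight of the irreducible module of highest weight $\lambda$.
\item If $\xi\in P$ and $\xi^*$ is $\lambda$-deep, then the coefficient of $E_\xi$ in $P_\nu E_\mu$ is nonnegative for all $\mu\in W\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $\gamma\in\Delta^+$, and let $\delta$ be the dominant root in $W\gamma$. For $z\in C$ and $\beta\in W\gamma$, we have $|\pair{z}{\beta^\vee}|\le\pair{z}{\delta^\vee}$. Choosing $w$ with $w\delta=-\gamma$ in the definition of deepness gives $\pair{\nu+\rho_k}{\gamma^\vee}\ge\pair{\lambda+\rho_k}{\delta^\vee}$. For $x=\nu+\eta(\sigma)$, we deduce from \eqref{eq:position} that
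\begin{equation}\label{eq:key}
\pair{x+\rho_k}{\gamma^\vee}\ \ge\ \pair{\nu+\rho_k}{\gamma^\vee}-\sigma\pair{\lambda}{\delta^\vee}\ \ge\ \pair{(1-\sigma)\lambda+\rho_k}{\delta^\vee}.
\end{equation}
If $\gamma$ is simple, the left side is $\pair{x}{\gamma^\vee}+k_\gamma$, and the right side is at least $k_\gamma$ by \eqref{eq:height}. So $x\in C$, and $\eta$ is $\nu$-dominant.

Now consider a ratio $p=c_x(w\beta)/c_{(1-\sigma)\lambda}(\beta)$ from Definition~\ref{def:local}, with $x=\nu+\eta(\sigma)$. If $w\beta$ is negative, then $0\le p<1$ by \eqref{eq:cbounds}. If $\gamma=w\beta$ is positive, then \eqref{eq:key} gives
\[
\pair{x+\rho_k}{\gamma^\vee}\ge\pair{(1-\sigma)\lambda+\rho_k}{\beta^\vee}>0.
\]
Since $t_\gamma=t_\beta$, and $z\mapsto(1-t_\beta z)/(1-z)$ is strictly increasing on $(0,1)$, we get $0<p\le1$. So all the terms in the local factors are nonnegative. Also $\cI_\nu(v_1)\ge0$ by \eqref{eq:cbounds}. The assertions now follow from Theorem~\ref{thm:main}\,(1) and Corollary~\ref{cor:jack}.

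(2) The second inequality in \eqref{eq:key} is now strict. Hence $x$ is in the interior of $C$, every ratio satisfies $0<p<1$, and $\cI_\nu(v_1)>0$. By \cite[Lemma~2.2.3\,(1)]{LNNS}, every $v\in wW[\sigma]\lambda$ is reached by at least one sequence in Definition~\ref{def:local} with $m=0$. So $\cB_\nu(\eta)>0$. By \eqref{eq:position}, $\wt(\eta)$ lies in $(\lambda+Q)\cap\conv(W\lambda)$, which is the set of weights of the irreducible module. Conversely, every such weight is the weight of an LS path~\cite{Li}, and LS paths belong to $\PQ(\lambda)$.

(3) Apply the estimate in (1), which includes the time $\sigma=0$, with $\xi^*$ in place of $\nu$. Then use Theorem~\ref{thm:main}\,(2).
\end{proof}

\begin{ex}
In type $A_{n-1}$, write $\lambda$ and $\nu$ as partitions with $n$ parts, and let $t=q^k$. Then $\nu$ is $\lambda$-deep if and only if
\[
\nu_i-\nu_{i+1}\ge\lambda_1-\lambda_n+(n-2)k\qquad(1\le i<n).
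\]
For $n=2$ this covers every product, after exchanging the two factors if necessary.
\end{ex}

\subsection{A product formula for hypergeometric functions}

Let $F(\zeta,x)$, for $\zeta\in\mathfrak{h}$ and $x\in\hR$, be the Heckman-Opdam hypergeometric function of the root system $\Delta^\vee$ with multiplicities $k_{\alpha^\vee}=k_\alpha$, normalized as in~\cite{RV}. Every reduced irreducible root system occurs as $\Delta^\vee$. Let $J(\zeta,x)$ be the corresponding generalized Bessel function. For a dominant coweight $\xi$, let $\cP_\xi^\vee$ be the normalized Macdonald polynomial of $\Delta^\vee$. We write $f(q^z)$ for the value of $f$ under $e^\kappa\mapsto q^{\pair{\kappa}{z}}$. We need the following known facts.
\begin{enumerate}
\item[(i)] The duality $\cP_\nu(q^{\xi+\rho_k^\vee})=\cP_\xi^\vee(q^{\nu+\rho_k})$ holds \cite[\S5.3]{M}.
\item[(ii)] As $q\to1$, $\cP_\xi^\vee$ converges coefficientwise to the exponential polynomial $F(\xi+\rho_k^\vee,\cdot)$; see \cite[\S11]{M2} and \cite[\S2.4]{RV}. Also, $F(\xi+\rho_k^\vee,-z)=F(-\lon\xi+\rho_k^\vee,z)$.
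\item[(iii)] $F$ is continuous, entire in $\zeta$, and $|F(\zeta,x)|\le|W|^{1/2}e^{|\mathrm{Re}\,\zeta|\,|x|}$ \cite[Theorem~3.15, Proposition~6.1]{O}.
\item[(iv)] $F(n\zeta,x/n)\to J(\zeta,x)$ locally uniformly as $n\to\infty$ \cite[\S2.3]{RV}.
\end{enumerate}
R\"osler and Voit \cite[\S3]{RV} conjectured that $F$ has a product formula with a probability measure, supported in the ball of radius $|x|+|y|$, for all $x$ and $y$.

\begin{theo}\label{thm:HO}
Let $x,y\in C$ satisfy $x+wy\in C$ for all $w\in W$. Then there is a probability measure $m$, supported in $x+\conv(Wy)$, such that
\[
F(\zeta,x)\,F(\zeta,y)=\int F(\zeta,z)\,dm(z)\qquad\text{for all }\zeta\in\mathfrak{h}.
\]
The same statement holds for $J$.
\end{theo}

\begin{proof}
Choose $\lambda_n,\nu_n\in P^+$ at bounded distance from $ny$ and $nx$, respectively. After adding a fixed large multiple of $\rho$ to every $\nu_n$, we may assume that $\nu_n$ is $\lambda_n$-deep. Take $q=e^{-1/n}$. Let $m_n$ be the law of $(\nu_n+\wt(\eta)+\rho_k)/n$, where $\eta\in\PQ(\lambda_n)$ has the distribution in Theorem~\ref{thm:pos}\,(1). By \eqref{eq:position}, its support lies within distance $O(1/n)$ of $x+\conv(Wy)$. So a subsequence converges weakly to a probability measure $m$ on this compact set.

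For a dominant coweight $\xi$, put $f_n(z)=\cP_\xi^\vee(q^{nz})$. Evaluating Theorem~\ref{thm:main}\,(1) at $q^{\xi+\rho_k^\vee}$ and using (i), we obtain
\[
f_n\Bigl(\frac{\nu_n+\rho_k}{n}\Bigr)\,f_n\Bigl(\frac{\lambda_n+\rho_k}{n}\Bigr)=\int f_n\,dm_n.
\]
By (ii), $f_n(z)\to F(-\lon\xi+\rho_k^\vee,z)$ locally uniformly. Hence the function
\[
\Psi(\zeta)=F(\zeta,x)F(\zeta,y)-\int F(\zeta,z)\,dm(z)
\]
vanishes at $\zeta=\rho_k^\vee+\sum_ia_i\varpi_i^\vee$ for all $a_i\in\BZ_{\ge0}$, where the $\varpi_i^\vee$ are the fundamental coweights. By (iii), $\Psi$ is entire and $|\Psi(\zeta)|\le2|W|\,e^{(|x|+|y|)|\mathrm{Re}\,\zeta|}$. By Carlson's theorem, an entire function of one variable which has exponential type, is bounded on the imaginary axis, and vanishes on $\BZ_{\ge0}$ is zero. Applying this to the variables $a_i$ one at a time gives $\Psi=0$.

For $J$ we follow \cite[\S3]{RV}. The pair $(x/n,y/n)$ also satisfies the hypothesis. Write the formula just proved for this pair at the spectral parameter $n\zeta$, and dilate its measure by $n$. The dilated measures are supported in $x+\conv(Wy)$. By (iv), any weak limit point of them gives the product formula for $J$.
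\end{proof}

\end{document}
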